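\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rand}{\mathrm{rand}}

\title{Two Pieces Suffice: A Short Proof of IHCL$++$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
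Casacuberta, Dwork, and Vadhan (2024) used multicalibration to prove IHCL$++$, a form of Impagliazzo's Hardcore Lemma that needs no hardness assumption. It says that for every function $g$, the domain has a low-complexity partition in which each large piece carries a hardcore distribution, of density twice the frequency of the minority value of $g$ on that piece.

We give a short, self-contained proof that does not use multicalibration. It consists of one boosting loop, analyzed with one potential function. The resulting partition has two pieces instead of $O(1/\epsilon)$, it is computed with $O(1/\epsilon^2)$ oracle gates, and the guarantee holds on both pieces however small they are.
\end{abstract}

\section{Introduction}

This paper gives a direct proof of the main theorem of Casacuberta, Dwork, and Vadhan~\cite{CDV24}. We first recall that theorem and the way it was proved.

\subsection{The Hardcore Lemma and IHCL$++$}

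Impagliazzo's Hardcore Lemma (IHCL)~\cite{Imp95}, in Holenstein's sharp form~\cite{Hol05}, concerns a Boolean function $g$ on which every small circuit errs with probability at least $\delta$. It provides a distribution of density $2\delta$ on which somewhat smaller circuits can barely beat a coin toss. IHCL$++$ is a local version that applies to every $g$. Below, $b_P$ is the probability of the less likely value of $g$ on the set $P$. The other terms are defined in Section~\ref{sec:prelims}.

\begin{theorem}[IHCL$++$ {\cite[Theorem 3.2]{CDV24}}]\label{thm:cdv}
Let $\D$ be a distribution on a finite set $\X$, let $\F$ be a family of functions $\X\to[0,1]$, let $g\colon\X\to[0,1]$, and let $\epsilon,\gamma\in(0,1]$. There is a partition of $\X$ into $O(1/\epsilon)$ pieces, computed by a circuit of size $O(\epsilon^{-4}\gamma^{-1}\log(|\X|/\epsilon))$ with $O(1/\epsilon^2)$ oracle gates from $\F$, such that every piece $P$ of mass at least $\gamma$ carries a distribution of density $2b_P$ in $\D|_P$ on which $g$ is $\big(\F,\frac12-\frac{\epsilon}{2b_P(1-b_P)}\big)$-hard.
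\end{theorem}

All three proofs in~\cite{CDV24} start from the Multicalibration Theorem~\cite{HKRR18}, which does most of the work and supplies the complexity bounds. The oracle count obtained along this route has since been questioned~\cite{CGKR25}. Indeed, Dwork and Tankala~\cite{DT25} note that the known constructions of multicalibrated predictors make $1/\epsilon^c$ calls with $c>2$.

\subsection{Our contributions}

We prove the following strengthening of Theorem~\ref{thm:cdv} from first principles.

\begin{theorem}[IHCL$++$ with two pieces, informally stated]
Theorem~\ref{thm:cdv} holds with two pieces, with $O(1/\epsilon^2)$ oracle gates, and with no parameter $\gamma$.
\end{theorem}

The proof constructs no calibrated predictor, has no level sets to round or merge, and uses neither the min-max theorem nor an earlier hardcore lemma. We know of no previous derivation of the bound $O(1/\epsilon^2)$ that avoids the disputed count. If a factor $1/\gamma$ in this bound is acceptable, the construction shrinks to a few lines (Remark~\ref{rem:short}).

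\subsection{Proof techniques}

Multicalibration makes $g$ look like a coin of fixed bias on each piece, so it needs a piece for each bias. A hardcore distribution requires less. It suffices to have a weighting that keeps \emph{all} inputs with one of the two labels and under which $g$ looks unbiased. The density is then automatically about twice the frequency of the kept label. Weightings that keep the same label can be glued together, so we need only one piece per label.

Such weightings come from boosting. We maintain a score $s$, give full weight to every input that the sign of $s$ misclassifies, and update $s$ separately on the two \emph{sides} $\{s>0\}$ and $\{s\le0\}$. The one difficulty is that a small side needs a proportionally small error. So when boosting stalls and the positive side is small, we set the negative side aside and continue on what remains. The potential rises at a rate proportional to the remaining mass, and it is also bounded by twice that mass. The number of steps is therefore independent of how small the side becomes.

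The weights and the concave part of the potential are those of Feldman's agnostic booster~\cite{Fel10}. Section~\ref{sec:previous} gives fuller credit.

\subsection{Organization of the paper}

Section~\ref{sec:prelims} fixes notation and proves the two ingredients. Section~\ref{sec:ihcl} combines them, recovers IHCL, and discusses earlier work. Section~\ref{sec:conclusions} lists open questions.

\section{Notation and Preliminaries}\label{sec:prelims}

Fix $\X,\D,\F,g$ as in Theorem~\ref{thm:cdv}. A $[0,1]$-valued function $f$ stands for the random bit $f^{\rand}(x)$ with mean $f(x)$. Throughout, $x\sim\D$, and its \emph{label} is $y=2g^{\rand}(x)-1\in\{\pm1\}$. For $S\subseteq\X$ we write
\[
\eta(S)=\Pr[x\in S],\qquad \E[Z;S]=\E[Z\cdot\one_S(x)].
\]
If $\eta(P)>0$, then $\D_P$ is the law of $(x,y)$ given $x\in P$, and $\E_P,\Pr_P$ refer to this law. The \emph{balance} of $g$ on $P$ is $b_P=\min\{\Pr_P[y=1],\Pr_P[y=-1]\}$.

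As in~\cite{CDV24}, $\F_{t,q}$ is the class of functions computed by circuits with at most $t$ wires and $q$ oracle gates from $\F$, and $\F_{t,q,k}$ is the class of partitions into at most $k$ pieces whose index function lies in $\F_{t,q}$. An oracle gate returns its value in binary.

\subsection{Hardness and density}

\begin{definition}
A distribution $\Ha$ on pairs $(x,y)$ has \emph{density $\rho$} in a distribution $\D'$ if $\rho\,\Ha\le\D'$ pointwise. We say that $g$ is \emph{$(\F,\delta)$-hard} on $\Ha$ if $\Pr_{\Ha}[2f^{\rand}(x)-1=y]\le1-\delta$ for all $f\in\F$.
\end{definition}

For Boolean $g$ the label is determined by $x$, and these are the usual notions for distributions on $\X$. For fractional $g$, Theorem~\ref{thm:cdv} has to be read with distributions on pairs, as indicated in~\cite{CDV24} after the proof of Lemma~2.17. (If $g\equiv0.9$, no reweighting of $x$ alone makes $g$ hard for the constant function $1$.)

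\subsection{Certificates of hardness}

Fix an accuracy $\alpha\in\{1/2,1/4,1/8,\dots\}$. Let $\tilde f$ be $f$ rounded down to a multiple of $\alpha$, and define the \emph{tests}
\[
\T=\{\pm1\}\cup\{\pm(2\tilde f-1):f\in\F\}.
\]

\begin{definition}
Let $\sigma\in\{\pm1\}$. A set $S\subseteq\X$ is \emph{$(\sigma,e)$-certified} if there is a weight $w\colon S\times\{\pm1\}\to[0,1]$ such that $w(x,-\sigma)=1$ for all $x\in S$, and
\[
\E[w(x,y)\,y\,\varphi(x);S]\le e\qquad\text{for all }\varphi\in\T.
\]
\end{definition}

From now on we omit the arguments of $w$ and $\varphi$. We use three immediate facts.
\begin{enumerate}
\item[(a)] A disjoint union of a $(\sigma,e)$-certified set and a $(\sigma,e')$-certified set is $(\sigma,e+e')$-certified.
\item[(b)] Every set $S$ is $(\sigma,\eta(S))$-certified, by $w\equiv1$.
\item[(c)] If $S$ is $(\sigma,e)$-certified, then $\E[\sigma y;S]\ge\E[\sigma wy;S]\ge-e$. The first inequality holds pointwise, and the second is the test $\varphi=-\sigma$.
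\end{enumerate}

\begin{lemma}[Certificates give hardcore distributions]\label{lem:hardcore}
Suppose that $\eta(P)>0$, $b_P>0$, and $P$ is $(\sigma,\beta\,\eta(P))$-certified. Then $g$ is $\big(\F,\frac12-\frac{\alpha+\beta}{2b_P}\big)$-hard on some distribution of density $2b_P$ in $\D_P$.
\end{lemma}

\begin{proof}
Pointwise $w=2\cdot\one[y=-\sigma]+\sigma wy$, so $\E_P[w]\ge2b_P-\beta$. Since $2b_P\le1$, we can raise $w$ to a weight $w'\le1$ with $\E_P[w']\ge2b_P$ and $\E_P[w'-w]\le\beta$. Let $\Ha=w'\D_P/\E_P[w']$, which has density $2b_P$ in $\D_P$. Every test satisfies $\E_P[w'y\varphi]\le2\beta$, and hence $\E_{\Ha}[y\varphi]\le\beta/b_P$. For $f\in\F$, the test $\varphi=2\tilde f-1$ gives
\[
\Pr_{\Ha}[2f^{\rand}(x)-1=y]=\frac12+\frac12\E_{\Ha}[y(2f-1)]\le\frac12+\frac{\beta}{2b_P}+\alpha\le\frac12+\frac{\alpha+\beta}{2b_P}.\qedhere
\]
\end{proof}

\subsection{Constructing certified sets}

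The next proposition splits a set into two certified parts. The error on the first part is proportional to its mass.

\begin{proposition}\label{prop:split}
Suppose that $\E[\sigma y;S]\ge-3\alpha$. Then there is $A\subseteq S$ such that
\[
A\text{ is }(\sigma,2\alpha\,\eta(A))\text{-certified}\qquad\text{and}\qquad S\setminus A\text{ is }(-\sigma,3\alpha)\text{-certified}.
\]
Given $x$ and $\one_S(x)$, the bit $\one_A(x)$ is computed by a circuit of size $O(\alpha^{-2}\log(|\X|/\alpha))$ with at most $14/\alpha^2$ oracle gates.
\end{proposition}

\begin{proof}
Replacing $y$ by $\sigma y$, we may assume $\sigma=+1$. We maintain a set $R\subseteq S$ and a score $s\colon\X\to\mathbb{R}$, starting from $R=S$ and $s=0$. They determine two sides and a weight:
\[
R_+=\{x\in R:s(x)>0\},\qquad R_-=R\setminus R_+,\qquad w(x,y)=u(y\,s(x)),
\]
where $u(z)=\min\{1,\max\{0,1-z\}\}$. Note that $w(x,-\tau)=1$ for $x\in R_\tau$. While $\eta(R)>\alpha$, apply the first of these rules that fits.
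\begin{enumerate}
\item \emph{Boost.} If $\E[wy\varphi;R_\tau]>\alpha\,\eta(R)$ for some sign $\tau$ and test $\varphi$, add $\alpha\varphi\one_{R_\tau}$ to $s$.
\item \emph{Discard.} If $\eta(R_+)<\eta(R)/2$, replace $R$ by $R_+$.
\item \emph{Stop.} Return $A=R_+$.
\end{enumerate}
If the loop ends because $\eta(R)\le\alpha$, return $A=\emptyset$.

\medskip\noindent\emph{The output is certified.}
Whenever rule 2 or 3 is applied, rule 1 does not fit, so each side $R_\tau$ is $(\tau,\alpha\,\eta(R))$-certified. The mass $\eta(R)$ at least halves from one such moment to the next. Hence, over all these moments,
\begin{equation}\label{eq:geom}
\sum\alpha\,\eta(R)\le2\alpha.
\end{equation}
The set $S\setminus A$ consists of the sides $R_-$ at these moments, and possibly a final set $R$ of mass at most $\alpha$. By (a), (b) and \eqref{eq:geom}, it is $(-1,3\alpha)$-certified. If $A$ is returned by rule 3, its error is $\alpha\,\eta(R)\le2\alpha\,\eta(A)$, and the empty set has error $0$.

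\medskip\noindent\emph{There are few steps.}
Let $U(z)=\int_0^zu$. It equals $z$, $z-z^2/2$ and $1/2$ on $(-\infty,0]$, $[0,1]$ and $[1,\infty)$, respectively. From these formulas, and because $u$ is $1$-Lipschitz,
\begin{equation}\label{eq:U}
U(z)\le1-u(z)\qquad\text{and}\qquad U(z+d)\ge U(z)+u(z)d-d^2/2.
\end{equation}
Consider the potential
\[
\Phi=\E[\,y+U(ys)\,;R\,].
\]
It starts at $\E[y;S]\ge-3\alpha$, and it always satisfies $\Phi\le2\eta(R)$.

By \eqref{eq:U}, a boost raises $\Phi$ by at least $\alpha\,\E[wy\varphi;R_\tau]-\alpha^2\eta(R_\tau)/2\ge\alpha^2\eta(R)/2$.

On $R_-$ we have $w=1$ whenever $y=1$, so $y+U(ys)\le y+1-w=wy$. A discard therefore lowers $\Phi$ by at most $\E[wy;R_-]\le\alpha\,\eta(R)$. By \eqref{eq:geom}, all discards together lower it by at most $2\alpha$.

Let $m>\alpha$ be the mass of $R$ at the $q$-th boost. Since $R$ only shrinks, just after this boost we have
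\[
-3\alpha-2\alpha+q\,\alpha^2m/2\;\le\;\Phi\;\le\;2m.
\]
Thus $q\alpha^2m/2\le7m$, that is, $q\le14/\alpha^2$. There are at most $\log_2(1/\alpha)$ discards, so the loop ends.

\medskip\noindent\emph{The circuit.}
Hardwire the sequence of steps and replay it on $x$, keeping the bit $\one_R(x)$ and the number $s(x)$. This number is a multiple of $\alpha^2$ of magnitude at most $14/\alpha$, so it has $O(\log(1/\alpha))$ bits. Each step needs a sign check and at most one oracle call and one addition, which take $O(\log(|\X|/\alpha))$ wires. Only boosts call the oracle.
\end{proof}

\section{The Hardcore Lemma}\label{sec:ihcl}

\subsection{IHCL$++$ with two pieces}

\begin{theorem}\label{thm:main}
Let $\D$ be a distribution on a finite set $\X$, let $\F$ be a family of functions $\X\to[0,1]$, let $g\colon\X\to[0,1]$, and let $\epsilon\in(0,1]$. There is a partition $\Pa\in\F_{t,q,2}$, with
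\[
t=O(\epsilon^{-2}\log(|\X|/\epsilon))\qquad\text{and}\qquad q=O(1/\epsilon^2),
\]
such that for every $P\in\Pa$ with $\eta(P)>0$ there is a distribution $\Ha_P$ of density $2b_P$ in $\D_P$ on which $g$ is $\big(\F,\frac12-\frac{\epsilon}{2b_P}\big)$-hard.
\end{theorem}

\noindent\textbf{Interpretation.}
The density and the number of oracle gates are those of Theorem~\ref{thm:cdv}. The number of pieces, the circuit size and the advantage are no larger, and no piece of positive mass is exempt. So Theorem~\ref{thm:main} implies Theorem~\ref{thm:cdv} for all $\gamma$ at once. Both statements are vacuous on a piece with $b_P=0$, and when $\epsilon\ge1/2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha$ be the power of $1/2$ in $(\epsilon/22,\epsilon/11]$. By Lemma~\ref{lem:hardcore} with $\beta=10\alpha$, it suffices to certify each piece $P$ with error at most $10\alpha\,\eta(P)$.

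Choose $\sigma$ with $\E[\sigma y]\ge0$, and apply Proposition~\ref{prop:split} to $\X$. This gives a $(\sigma,2\alpha\,\eta(A))$-certified set $A$ whose complement $B$ is $(-\sigma,3\alpha)$-certified. If $\eta(B)\ge1/2$, take $\Pa=\{A,B\}$.

Otherwise $\eta(A)>1/2$. By (c) we have $\E[-\sigma y;B]\ge-3\alpha$, so we may apply the proposition to $B$ with sign $-\sigma$. This gives a $(-\sigma,2\alpha\,\eta(B'))$-certified set $B'\subseteq B$. By (a), its complement $A\cup(B\setminus B')$ is $(\sigma,5\alpha)$-certified, and this complement has mass more than $1/2$. Take $\Pa=\{\X\setminus B',B'\}$.

In either case, the partition is computed by at most two of the circuits from Proposition~\ref{prop:split}.
\end{proof}

\begin{remark}\label{rem:short}
Discarding and the second application serve only to remove $\gamma$. To get Theorem~\ref{thm:cdv} with $q=O(1/(\epsilon^2\gamma))$, keep $R=\X$ and boost whenever a side of mass at least $\gamma$ has $\E[wy\varphi;R_\tau]>\alpha\,\eta(R_\tau)$. By \eqref{eq:U}, each boost raises $\E[U(ys)]$ by at least $\alpha^2\gamma/2$. This quantity starts at $0$ and never exceeds $1/2$, so there are at most $1/(\alpha^2\gamma)$ boosts. At the end, Lemma~\ref{lem:hardcore} applies with $\beta=\alpha$ to each side of mass at least $\gamma$.
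\end{remark}

\subsection{Recovering IHCL}

The gluing argument of~\cite{CDV24} now has no small or unbalanced pieces to remove.

\begin{corollary}[IHCL~\cite{Imp95,Hol05}]
Let $\epsilon,\delta\in(0,1/2]$. There are $q=O(1/(\epsilon\delta)^2)$ and $t=O(q\log(|\X|/(\epsilon\delta)))$ such that if $g\colon\X\to\{0,1\}$ is $(\F_{t,q},\delta)$-hard on $\D$, then $g$ is $(\F,1/2-\epsilon)$-hard on a distribution of density $2\delta$ in $\D$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $2\epsilon\delta$ in place of $\epsilon$. The function that outputs the majority value on each piece lies in $\F_{t,q}$ and errs with probability $b=\sum_P\eta(P)b_P$, so $b\ge\delta$. The mixture $\sum_P(\eta(P)b_P/b)\,\Ha_P$ has density $2b\ge2\delta$ in $\D$. On it, every $f\in\F$ has advantage at most $\sum_P\eta(P)\epsilon\delta/b\le\epsilon$.
\end{proof}

\subsection{Previous work on boosting and partitioning}\label{sec:previous}

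The closest earlier argument is Feldman's~\cite{Fel10}. The clipped linear weight $u$ goes back to Impagliazzo~\cite{Imp95}. Feldman analyzes it with a piecewise quadratic potential, which corresponds to our $U$. He obtains a single hardcore measure of almost optimal density by adding a ``balancing'' step, which uses the sign of the current hypothesis as a test. Kalai and Kanade~\cite{KK09} found an equivalent step independently. Our constant tests on $R_+$ and $R_-$ are a two-sided form of balancing.

Restricting tests to level sets of the current predictor is the idea behind multicalibration~\cite{HKRR18}. We apply it to the sign alone. Hu and Vadhan~\cite{HV25} similarly use a test built from the predicted label to characterize pseudoentropy. What we add is the observation that two pieces suffice for IHCL$++$, together with the discard rule and the term $y$ in the potential that pays for it.

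A partition-based hardcore lemma of exponential complexity appears in Reingold, Trevisan, Tulsiani, and Vadhan~\cite{RTTV08}. Recent proofs of the global lemma with density $2\delta$ use calibration together with weighted multiaccuracy~\cite{CGKR25}, or convex duality with the hinge loss~\cite{GPT26}. Those two arguments produce one hardcore measure on a given domain, rather than a partition.

\section{Conclusions \& Future Work}\label{sec:conclusions}

We have treated only IHCL$++$, and not the companion results PAME$++$ and DMT$++$ of~\cite{CDV24}. Two questions remain.

\medskip\noindent\textbf{Larger alphabets.}
Does one piece per label suffice for PAME$++$, with a number of oracle gates that is quadratic in $1/\epsilon$ and logarithmic in the number of labels?

\medskip\noindent\textbf{Dense models.}
DMT$++$ asks that the two label classes be indistinguishable inside each piece, which is essentially multicalibration itself. Our argument does not give this, and we do not know whether $O(1/\epsilon^2)$ oracle gates suffice for it.

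\end{document}
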